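# A short proof of asymptotic gradient regularity for degenerate or singular fully nonlinear parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Wang proved that, for each $\alpha<1$, bounded viscosity solutions of $u_t-|Du|^\gamma F(D^2u)=f$ are $C^{1+\alpha,\frac{1+\alpha}2}$ when $|\gamma|$ and the ellipticity aperture of $F$ are small. We give a short proof. The main step is an improvement of flatness that is uniform in the slope of the approximating plane. It removes the division into critical and noncritical regimes, so one iteration suffices.

## 1. Introduction

Write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0]$ and $Q_r=Q_r(0,0)$. We consider

$$u_t-|Du|^\gamma F(D^2u)=f\quad\text{in }Q_1,\tag{1}$$

where $\gamma>-1$, $f$ is bounded and continuous, and $F$ is uniformly $(\lambda,\Lambda)$-elliptic with $F(0)=0$.

**Theorem A** (Wang [W, Theorem 1.1]). *For every $\alpha\in(0,1)$ there is $\varepsilon=\varepsilon(n,\alpha)>0$ with the following property. If $|\gamma|+(\Lambda/\lambda-1)\le\varepsilon$, then every bounded continuous viscosity solution of (1) satisfies*

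$$\|u\|_{C^{1+\alpha,\frac{1+\alpha}2}(Q_{1/2})}\le C\big(n,\alpha,\lambda,\|u\|_{L^\infty(Q_1)},\|f\|_{L^\infty(Q_1)}\big).$$

The norm is the sum of $\sup|u|$, $\sup|Du|$, the $C^{\alpha,\alpha/2}$ seminorm of $Du$, and the $\frac{1+\alpha}2$-Hölder seminorm of $u$ in time.

### Previous results

Lee, Lee and Yun [LLY] obtained some Hölder exponent for $Du$ for all $\gamma>-1$, when $F$ is convex and sufficiently smooth. For $u_t-|Du|^\gamma\Delta_p^Nu=f$, where $\Delta_p^N$ is the normalized $p$-Laplacian, such estimates are due to Imbert–Jin–Silvestre [IJS], Attouchi [A] and Attouchi–Ruosteenoja [AR].

Exponents close to $1$ were obtained for $\gamma=0$ by Andrade and Santos [AS] when $p$ is near $2$, and by Lee and Yun [LY] for Pucci classes of small aperture. Wang, Zhang and Jiang [WZJ] treated $(p,\gamma)$ near $(2,0)$. To my knowledge, [W] contains the only previous proof of Theorem A.

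The proofs in [W] and [WZJ] use a dichotomy, as does [A]. They improve flatness while the rescaled slope is bounded, and switch to a different argument once it becomes large. In [W, §5 and §6.1], this second regime requires:

- a second Ishii–Lions argument, giving a small Lipschitz constant;
- an extension of the operator to a uniformly parabolic one;
- the Krylov–Safonov estimate, a second compactness argument and a second iteration;
- a gluing of the two regimes at the stopping scale.

### What is new

Our proof needs none of these steps. If $u$ is within $r\omega$ of a plane of slope $b$ on a ball of radius $r$, we use the time scale $r^2(|b|+\omega)^{-\gamma}$. With this choice, two short lemmas hold for all rescaled slopes $q$ and both signs of $\gamma$.

1. A Hölder estimate in space (Lemma 2). Its modulus has a corner, at which its derivative jumps over the values comparable to $|q|$. The test gradients therefore never cancel $q$.
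2. An approximate comparison principle with caloric quadratic polynomials (Lemma 3). It gives both equicontinuity in time and the limiting equation, which are separate arguments in [W].

Only extremal inequalities are used, so we obtain the more general Theorem B below at no extra cost.

### Borrowed ideas and tools

Improvement of flatness by compactness goes back to Caffarelli [C], and the doubling method to Ishii and Lions [IL]. For intrinsic scaling see DiBenedetto [Di]. Imbert and Silvestre [IS] ran an iteration uniform in the slope for the elliptic equation, and Case A of Lemma 3 adapts their perturbation of a test function by a kink. A different modification of quadratic test functions appears in [WZJ]. Passing from continuity in space to continuity in time by barriers is Kruzhkov's method; see [A, IJS]. Lemma 1 is a standard translation argument, also used in [W, Lemma 2.2], and the auxiliary exponent $\beta$ is taken from [W].

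Apart from Arzelà–Ascoli and the classical theory of the heat equation, we quote only the following result.

**Theorem of sums** ([CIL, Theorem 3.2]). *Let $v_1,v_2$ be continuous on an open subset of $\mathbb R^m$. Suppose $v_1(z_1)+v_2(z_2)-\Theta(z_1,z_2)$ has a local maximum at $(\bar z_1,\bar z_2)$, near which $\Theta$ is $C^2$. Then there are symmetric matrices $\mathbf X_1,\mathbf X_2$ such that, at this point, $\operatorname{diag}(\mathbf X_1,\mathbf X_2)\le\nabla^2\Theta+I$ and $(\nabla_{z_i}\Theta,\mathbf X_i)\in\overline J^{2,+}v_i(\bar z_i)$.*

The last condition means that $(\nabla_{z_i}\Theta,\mathbf X_i)$ is a limit of the first and second derivatives of $C^2$ functions touching $v_i$ from above at points tending to $\bar z_i$.

## 2. A scale-invariant class

Throughout, $0<\varepsilon\le\frac14$. For a symmetric matrix $X$ with positive part $X^+$, let

$$\mathcal P_\varepsilon(X)=\operatorname{tr}X+\varepsilon\operatorname{tr}X^+.$$

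This is Pucci's maximal operator with constants $1$ and $1+\varepsilon$. It is monotone and positively homogeneous. Call $a:(0,\infty)\to(0,\infty)$ an *$\varepsilon$-weight* if

$$R^{-\varepsilon}\le\frac{a(s)}{a(s')}\le R^\varepsilon\qquad\text{whenever }R^{-1}\le\frac s{s'}\le R.\tag{2}$$

Such a function is continuous. The example to keep in mind is $a(s)=\lambda s^\gamma$ with $|\gamma|\le\varepsilon$.

**Definition.** Let $a$ be an $\varepsilon$-weight and $H\ge0$. A function $u\in C(Q_1)$ belongs to $\mathcal S_\varepsilon(a,H)$ if both $v=u$ and $v=-u$ satisfy the following at every interior point $(x_0,t_0)$, for all $C^2$ functions $\phi(x,t)$, $\psi(t)$ and all $A>0$.

- **(S1)** If $v-\phi$ has a local maximum at $(x_0,t_0)$ and $D\phi\neq0$ there, then $\phi_t\le a(|D\phi|)\,\mathcal P_\varepsilon(D^2\phi)+H$ there.
- **(S2)** If $v-\psi(t)-A|x-x_0|^3$ has a local maximum at $(x_0,t_0)$, then $\psi'(t_0)\le H$.

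**Theorem B.** *For every $\alpha\in(0,1)$ there is $\varepsilon=\varepsilon(n,\alpha)\in(0,\frac14]$ such that every bounded $u\in\mathcal S_\varepsilon(a,H)$ satisfies*

$$\|u\|_{C^{1+\alpha,\frac{1+\alpha}2}(Q_{1/2})}\le C\big(n,\alpha,a(1),\|u\|_\infty,H\big).$$

We recall the notion of solution used in [W]. For $\gamma\ge0$ it is the usual one. For $\gamma<0$ it is that of Demengel [De]: a subsolution satisfies, at interior points,

(i) the usual inequality for test functions with nonzero spatial gradient;

(ii) $\psi'(t_0)\le f(x_0,t_0)$ whenever $\psi$ is $C^1$ on an open interval $J\subset(-1,0)$ centered at $t_0$ and $\sup_{t\in J}\,(u(x,t)-\psi(t))=u(x_0,t_0)-\psi(t_0)$ for all $x$ near $x_0$.

A solution is a continuous subsolution $u$ such that $-u$ is a subsolution for the operator $-F(-\,\cdot\,)$ and the source $-f$. Theorem A follows from Theorem B and the next lemma.

**Lemma 1.** *If $|\gamma|\le\varepsilon$ and $\Lambda/\lambda-1\le\varepsilon$, then every solution of (1) belongs to $\mathcal S_\varepsilon(a,H)$ with $a(s)=\lambda s^\gamma$ and $H=\|f\|_\infty$.*

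*Proof.* By symmetry it suffices to treat $v=u$. Since $F\le\lambda\mathcal P_\varepsilon$, (S1) holds. For $\gamma\ge0$, (S2) holds because the gradient and Hessian of $|x|^3$ vanish at $0$.

Let $\gamma<0$ and suppose (S2) fails, so that $\psi'(t_0)>H$. Increase $A$ and add $(t-t_0)^2$ to $\psi$ to make the maximum strict. For $\Phi(z)=A|z|^3$ we have

$$a(|D\Phi|)\,\mathcal P_\varepsilon(D^2\Phi)=O(|z|^{1+2\gamma})\to0\quad\text{as }z\to0.$$

Choose $r$ so small that this quantity is less than $\psi'(t)-H$ for $0<|z|\le2r$ and $t\in J=(t_0-r,t_0+r)$, and that $(x_0,t_0)$ is the only maximum point in $K=\overline B_r(x_0)\times\overline J$.

For $y$ near $x_0$, the maximum of $u(x,t)-\psi(t)-\Phi(x-y)$ over $K$ is attained at an interior point. By (S1), this point has $x=y$. Thus $m(y)=\sup_{t\in J}\,(u(y,t)-\psi(t))$ satisfies

$$m(x)-A|x-y|^3\le m(y)\quad\text{for all }x,y\text{ near }x_0.$$

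Hence $Dm=0$ near $x_0$, and $m\equiv u(x_0,t_0)-\psi(t_0)$ there. Now (ii) gives $\psi'(t_0)\le H$, a contradiction. ∎

**Scaling.** Let $u\in\mathcal S_\varepsilon(a,H)$, $B_r(x_0)\times(t_0-T,t_0]\subset Q_1$, $\omega>0$ and $c\in\mathbb R$. By the chain rule,

$$\frac{u(x_0+rx,\,t_0+Tt)-c}{r\omega}\in\mathcal S_\varepsilon\Big(\tilde a,\frac{TH}{r\omega}\Big),\qquad\tilde a(s)=\frac T{r^2}\,a(\omega s),\tag{3}$$

and $\tilde a$ is again an $\varepsilon$-weight.

Call $u$ *$\varepsilon$-normalized with slope $q\in\mathbb R^n$* if, for some $\varepsilon$-weight $a$,

$$u\in\mathcal S_\varepsilon(a,\varepsilon),\qquad a(1+|q|)=1,\qquad|u-q\cdot x|\le1\ \text{ in }Q_1.$$

We then write $w=u-q\cdot x$. Note that $-u$ is $\varepsilon$-normalized with slope $-q$. **No constant in Sections 3–5 depends on $q$.**

## 3. A Hölder estimate for all slopes

**Lemma 2.** *There are $\varepsilon_1(n)>0$ and $L(n)$ such that, if $u$ is $\varepsilon$-normalized and $\varepsilon\le\varepsilon_1$, then*

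$$|w(x_0,t_0)-w(y_0,t_0)|\le4L|x_0-y_0|^{1/2}\qquad\text{for }(x_0,t_0)\in Q_{1/2},\ y_0\in B_1.$$

*Proof.* Let

$$\varphi(d)=L\min\Big\{4\sqrt d,\ \sqrt d+\frac{3L}{|q|}\Big\},$$

where the second entry is $+\infty$ if $q=0$. Then $L\sqrt d\le\varphi(d)\le4L\sqrt d$. The first branch is active when $\sqrt d\le L/|q|$, and there its derivative is at least $2|q|$. The second is active when $\sqrt d\ge L/|q|$, and there its derivative is at most $|q|/2$.

By symmetry and continuity, it suffices to rule out $w(x_0,t_0)-w(y_0,t_0)>\varphi(|x_0-y_0|)$ with $t_0<0$. Suppose this holds. On $(B_1\times(-1,0))^2$ consider

$$\Psi=w(x,t)-w(y,s)-\varphi(|x-y|)-\chi(x,t)-k(t-s)^2,$$

where

$$\chi(x,t)=32|x-x_0|^2+32(t-t_0)^2+\zeta/|t|.$$

Fix $\zeta>0$ so small that $\Psi(x_0,t_0,y_0,t_0)>0$. Wherever $\Psi\ge0$, each penalty is at most $2$, so

$$|x-x_0|,\ |t-t_0|\le\tfrac14,\qquad t\le-\zeta/2,\qquad|x-y|\le4/L^2,\qquad|t-s|\le\sqrt{2/k}.$$

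For large $L$ and $k$, the function $\Psi$ therefore attains its maximum, in a compact set independent of $k$. The maximum has a positive lower bound independent of $k$. By uniform continuity we can thus fix $k$ so large that $x\ne y$ at a maximum point $(x,t,y,s)$.

Put $d=|x-y|$ and $e=(x-y)/d$. Replace $\varphi$ by a branch that is active at $d$. This branch is at least $\varphi$ and agrees with it at $d$, so the point remains a maximum. With $\sigma=\varphi'(d)$ we have

$$\varphi''(d)=-\frac\sigma{2d},\qquad\frac\sigma d\ge\sigma\ge\frac{L^2}4,\qquad|q+\sigma e|\ge\big|\sigma-|q|\big|\ge\frac{\sigma+|q|}3.$$

The last inequality holds because $\sigma\ge2|q|$ or $\sigma\le|q|/2$.

Apply the theorem of sums in $\mathbb R^{n+1}$ to $u$ and $-u$, with $\Theta=q\cdot(x-y)+\varphi+\chi+k(t-s)^2$. Let $X_1,X_2$ be the spatial blocks of the resulting matrices.

*The weights.* The spatial gradients are $\xi_1=q+\sigma e+D\chi$ and $\xi_2=-(q+\sigma e)$, where $|D\chi|\le16$. For large $L$,

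$$\tfrac14(\sigma+|q|)\le|\xi_i|\le2(\sigma+|q|),\qquad\text{so}\qquad\tfrac14\le\frac{|\xi_i|}{1+|q|}\le2\sigma.$$

Put $a_i=a(|\xi_i|)$ and $a_*=\min\{a_1,a_2\}$. By (2),

$$(2\sigma)^{-1/2}\le a_*\le a_i\le8^\varepsilon a_*.$$

Choose $\varepsilon_1$ with $(1+\varepsilon_1)8^{\varepsilon_1}\le1+\frac1{8n}$. Then

$$a_i\mathcal P_\varepsilon(X_i)\le a_*\Big(\operatorname{tr}X_i+\frac1{8n}\operatorname{tr}X_i^+\Big).\tag{4}$$

*The matrices.* Let $E=\frac\sigma d\big(I-\frac32e\otimes e\big)$, the Hessian of $\varphi(|\cdot|)$ at $x-y$. For all $\nu,\nu'\in\mathbb R^n$,

$$X_1\nu\cdot\nu+X_2\nu'\cdot\nu'\le E(\nu-\nu')\cdot(\nu-\nu')+65|\nu|^2+|\nu'|^2.$$

Taking $\nu=0$ or $\nu'=0$ bounds each $X_i$ above. Taking $\nu=-\nu'=e$, and then $\nu=\nu'\perp e$, bounds the trace of the sum. For $L$ large depending only on $n$, we get

$$X_i\le\frac{2\sigma}dI,\qquad\operatorname{tr}(X_1+X_2)\le-\frac{2\sigma}d+66n\le-\frac\sigma d.\tag{5}$$

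*The contradiction.* Since $\xi_i\ne0$, (S1) passes by continuity to the limits in the theorem of sums. The two time derivatives add up to $\chi_t\ge-16$. Adding the two inequalities and using (4) and (5), we obtain

$$-16\le a_*\Big(-\frac\sigma d+\frac\sigma{2d}\Big)+2\varepsilon\le-\sqrt{\sigma/8}+1.$$

This is false for large $L$. ∎

## 4. Comparison with caloric polynomials

We write $\partial_pK$ for the parabolic boundary of a cylinder $K$.

**Lemma 3.** *Let $M$ be an invertible symmetric matrix, $N>0$ and $\eta\in(0,1)$. There is $\varepsilon_2(n,M,N,\eta)>0$ with the following property. Let $u$ be $\varepsilon$-normalized with $\varepsilon\le\varepsilon_2$, and let*

$$h(x,t)=\text{const}+p\cdot x+\tfrac12Mx\cdot x+t\operatorname{tr}M,\qquad|p|\le N.$$

*Then, on every closed cylinder $K=\overline B\times[t_1,t_2]\subset Q_1$,*

$$\max_K\,(w-h)\le\max_{\partial_pK}\,(w-h)+\eta.$$

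*Proof.* Use orthonormal coordinates in which $M=\operatorname{diag}(\mu_1,\dots,\mu_n)$, with $\mu_1$ the smallest eigenvalue. Put $y=x+M^{-1}(p+q)$. Completing the square gives

$$w-h=u-\tfrac12My\cdot y-t\operatorname{tr}M+\text{const}.$$

We modify the quadratic form so that either its gradient is never small, or its Hessian is small wherever its gradient is. Let $\tau>0$.

- **Case A: $\mu_1<0$.** Set $\Phi(y)=\frac12My\cdot y-\tau|y_1|$.
- **Case B: $\mu_1>0$.** Set $\Phi(y)=\sum_i\mu_ig(y_i)$, where $g(0)=g'(0)=0$ and $g''(s)=\min\{1,|s|/\tau\}$.

The function $g$ satisfies

$$|g'(s)-s|\le\tau/2,\qquad g''(s)^2\le2|g'(s)|/\tau,\qquad g(s)\le|s|^3/(6\tau).\tag{6}$$

In either case, fix $\tau=\tau(n,M,\eta)$ so small that $\Phi(y)-\frac12My\cdot y$ has Lipschitz constant at most $\eta/4$ on $\mathbb R^n$. Put

$$W=u-\Phi(y)-(\operatorname{tr}M+\eta/2)\,t.$$

Then $W-(w-h)$ has oscillation at most $\eta$ on $K$. It suffices to show that, for every $\zeta>0$, the function $W-\zeta/(t_2-t)$ has no maximum in $B\times(t_1,t_2)$. Indeed, letting $\zeta\to0$ then gives $\max_KW=\max_{\partial_pK}W$.

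Suppose there is such a maximum. In Case A, replace $|y_1|$ by whichever of $\pm y_1$ agrees with it at that point. This can only increase $\Phi$, so the point remains a maximum. In both cases $\Phi$ is now $C^2$. Let $\xi=D\Phi$ and $X=D^2\Phi$ at the point, and note that $X\le M$. Below, $C$ and $c$ are positive constants depending only on $n,M,N,\eta$, and we assume $\varepsilon<\eta/2$.

First, $\xi\ne0$. In Case A, $|\xi|\ge|\mu_1||y_1|+\tau\ge\tau$. In Case B, $\xi=0$ would force $y=0$, and then (6) and (S2) would give $\operatorname{tr}M+\eta/2\le\varepsilon$, which is false. So (S1) applies:

$$\operatorname{tr}M+\eta/2\le a(|\xi|)\,\mathcal P_\varepsilon(X)+\varepsilon.\tag{7}$$

Since $My=Mx+p+q$, we have $|\xi-q|\le\|M\|+N+1$. Hence $1+|q|$ is comparable to $1+|\xi|$. From (2) and $a(1+|q|)=1$ we get

$$a(|\xi|)^{\pm1}\le\Big(\frac C{\min\{1,|\xi|\}}\Big)^\varepsilon.\tag{8}$$

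Next, $|\xi|\ge c$. We have seen this in Case A. In Case B, (6) gives $0\le\mathcal P_\varepsilon(X)\le C|\xi|^{1/2}$. If $|\xi|\le1$, then (7), (8) and $\varepsilon\le\frac14$ give $0<\operatorname{tr}M\le C|\xi|^{1/4}$, as required.

By (8), it follows that $|\log a(|\xi|)|\le C\varepsilon$. Since $X\le M$, (7) yields

$$\operatorname{tr}M+\eta/2\le a(|\xi|)\,\mathcal P_\varepsilon(M)+\varepsilon\le\operatorname{tr}M+C\varepsilon.$$

This is false for small $\varepsilon$. ∎

## 5. Improvement of flatness

By the interior estimates for the heat equation, there is $C_0=C_0(n)$ such that every caloric function $v$ in $Q_{1/4}$ with $|v|\le1$ satisfies, for $\rho\le\frac1{16}$,

$$|Dv(0,0)|\le C_0,\qquad|v-v(0,0)-Dv(0,0)\cdot x|\le C_0\rho^2\ \text{ in }Q_{2\rho}.\tag{9}$$

Let $\beta=\frac{1+\alpha}2$. Fix $\rho=\rho(n,\alpha)\le\min\{\frac1{16},\frac1{1+C_0}\}$ with $C_0\rho^2\le\frac12\rho^{1+\beta}$.

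**Lemma 4.** *There is $\varepsilon_3(n,\alpha)>0$ such that, if $u$ is $\varepsilon$-normalized with any slope and $\varepsilon\le\varepsilon_3$, then for some $c\in\mathbb R$ and $b\in\mathbb R^n$,*

$$|b|\le C_0,\qquad|w-c-b\cdot x|\le\rho^{1+\beta}\ \text{ in }Q_{2\rho}.$$

*Proof.* Otherwise there are counterexamples $w_j=u_j-q_j\cdot x$ with $\varepsilon_1\ge\varepsilon_j\to0$. By (9), we reach a contradiction if a subsequence converges uniformly on $\overline Q_{1/4}$ to a caloric function.

*Compactness.* Lemma 2 gives equicontinuity in space. Given $\eta\in(0,1)$, choose $A\ge32$ with $4L\sqrt d\le\eta+Ad^2$ for all $d\ge0$. For $(x_0,t_1)\in\overline Q_{1/4}$ with $t_1<0$, put

$$K=\overline B_{1/4}(x_0)\times[t_1,0],\qquad h=A|x-x_0|^2+2nA(t-t_1).$$

Then $|w_j-w_j(x_0,t_1)|\le h+\eta$ on $\partial_pK$. On the bottom this follows from Lemma 2, and on the side from $h\ge2$. Apply Lemma 3 to $\pm u_j$, with $M=2AI$ and $N=A$. For all $j$ beyond an index independent of $(x_0,t_1)$,

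$$|w_j(x_0,t)-w_j(x_0,t_1)|\le2\eta+2nA(t-t_1)\qquad(t_1\le t\le0).$$

The finitely many remaining $w_j$ are uniformly continuous on $\overline Q_{1/4}$. So the sequence is equicontinuous, and a subsequence converges uniformly to a function $v$ with $|v|\le1$.

*The limit is caloric.* Suppose $\phi$ is $C^2$, that $v-\phi$ has a local maximum at an interior point $z_0=(x_0,t_0)$, and that $\phi_t>\Delta\phi$ there. Choose $\kappa>0$ so that $M=D^2\phi(z_0)+\kappa I$ is invertible and $\operatorname{tr}M<\phi_t(z_0)$. Let

$$h=D\phi(z_0)\cdot(x-x_0)+\tfrac12M(x-x_0)\cdot(x-x_0)+(t-t_0)\operatorname{tr}M.$$

By Taylor's formula, for small $r$ the maximum of $v-h$ over $K=\overline Q_r(z_0)$ is attained only at $z_0$, which is not in $\partial_pK$. But Lemma 3, with $j\to\infty$ and then $\eta\to0$, gives $\max_K(v-h)=\max_{\partial_pK}(v-h)$. This is a contradiction.

The same argument applies to $-v$. Thus $v$ is a viscosity solution of the heat equation, and so it coincides with the classical solution having the same values on $\partial_pQ_{1/4}$. ∎

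## 6. Proof of Theorem B

Fix $\varepsilon=\varepsilon(n,\alpha)\le\min\{\varepsilon_3,\frac{1-\alpha}4\}$ with $\rho^{-\varepsilon}\le2$. Then

$$2\varepsilon\le1-\beta,\qquad(1+\alpha)(1+\varepsilon)\le1+\beta.\tag{10}$$

Fix $z_0=(x_0,t_0)\in Q_{1/2}$, and set

$$U=1+\|u\|_\infty,\qquad r_0=\min\Big\{\frac12,\frac{\varepsilon\,a(1)}{U+H}\Big\},\qquad r_k=r_0\rho^k,\qquad\omega_k=\frac U{r_0}\rho^{k\beta}.$$

**The iteration.** We construct affine functions $\ell_k=c_k+b_k\cdot(x-x_0)$, starting from $\ell_0=0$. Each determines

$$m_k=|b_k|+\omega_k,\qquad T_k=\frac{r_k^2}{a(m_k)},\qquad Z_k=B_{r_k}(x_0)\times(t_0-T_k,t_0].$$

We arrange that, for all $k$,

$$Z_k\subset Q_1,\qquad|u-\ell_k|\le r_k\omega_k\ \text{ in }Z_k,\qquad\frac{T_kH}{r_k\omega_k}\le\varepsilon.\tag{11}$$

Since $m_0=U/r_0\ge1$, (2) gives

$$\frac{r_0^3}{U\,a(1)}\le T_0\le\frac{Ur_0}{a(1)}\le\frac{\varepsilon U}{U+H}.\tag{12}$$

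So (11) holds for $k=0$.

Assume (11) for some $k$. By (3), the function

$$\frac{u(x_0+r_kx,\ t_0+T_kt)-c_k}{r_k\omega_k}$$

is $\varepsilon$-normalized with slope $q=b_k/\omega_k$. Indeed, its weight $a(\omega_ks)/a(m_k)$ equals $1$ at $s=1+|q|$. Applying Lemma 4 and scaling back, we obtain $\ell_{k+1}$ with $|b_{k+1}-b_k|\le C_0\omega_k$ and

$$|u-\ell_{k+1}|\le r_{k+1}\omega_{k+1}\quad\text{in }B_{r_{k+1}}(x_0)\times(t_0-4\rho^2T_k,\,t_0]\subset Z_k.\tag{13}$$

Since $1+C_0\le\rho^{-1}$ and $\omega_k\le\rho^{-1}\omega_{k+1}$,

$$m_{k+1}\le|b_k|+(1+C_0)\omega_k\le\rho^{-1}m_k,\qquad m_k\le|b_{k+1}|+(1+C_0)\omega_k\le\rho^{-2}m_{k+1}.$$

Hence, by (2),

$$\rho^{2+2\varepsilon}\le\frac{T_{k+1}}{T_k}\le\rho^{2-2\varepsilon}\le4\rho^2.\tag{14}$$

So $Z_{k+1}$ lies in the cylinder in (13). In passing from $k$ to $k+1$, the last quantity in (11) is multiplied by at most $\rho^{1-\beta-2\varepsilon}\le1$. This proves (11) for $k+1$.

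**The expansion at $z_0$.** From now on, $C$ depends only on $n,\alpha,a(1),U,H$. Summing the increments shows that $b_k$ converges to a vector $b$, with $|b_k-b|\le C\omega_k$ and $|b|\le C$. Evaluating (11) at $z_0$ gives $|c_k-u(z_0)|\le r_k\omega_k$.

Put $s_k=\min\{r_0,\sqrt{T_0}\}\,\rho^{k(1+\varepsilon)}$. By (12), $s_0\ge1/C$, and by (14), $Q_{s_k}(z_0)\subset Z_k$. Therefore (11) and (10) give

$$|u-u(z_0)-b\cdot(x-x_0)|\le Cr_k\omega_k\le Cs_k^{1+\alpha}\quad\text{in }Q_{s_k}(z_0).$$

Write $d(z,z_0)=|x-x_0|+|t-t_0|^{1/2}$ for $z=(x,t)$. Since $s_{k+1}\ge\rho^2s_k$, and $u$ and $b$ are bounded, we conclude that

$$|u(z)-u(z_0)-b\cdot(x-x_0)|\le C\,d(z,z_0)^{1+\alpha}\qquad\text{for all }z\in Q_1\text{ with }t\le t_0.\tag{15}$$

**Conclusion.** Estimate (15) holds at every $z_0\in Q_{1/2}$. Taking $t=t_0$ shows that $Du(z_0)=b$, so $Du$ is bounded. Taking $x=x_0$ gives the $\frac{1+\alpha}2$-Hölder bound in time.

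Finally, let $z_0$ and $z_1=(x_1,t_1)$ be distinct points of $Q_{1/2}$ with $t_1\le t_0$, and put $d=d(z_1,z_0)<\frac32$. For any unit vector $e$, the point $z_2=(x_1+\frac d3e,\,t_1)$ lies in $Q_1$. Estimate $u(z_2)-u(z_1)$ once with the expansion (15) at $z_0$ and once with the expansion at $z_1$. Subtracting gives

$$\tfrac d3\,\big|(Du(z_0)-Du(z_1))\cdot e\big|\le Cd^{1+\alpha}.$$

Thus $|Du(z_0)-Du(z_1)|\le Cd^\alpha$. This proves Theorem B. By Lemma 1, where $a(1)=\lambda$, it also proves Theorem A. ∎

**Remark.** Theorem B also contains the main theorem of [WZJ], and hence that of [AS]. At nonzero gradients, $\Delta_p^N$ has ellipticity constants $\min\{1,p-1\}$ and $\max\{1,p-1\}$, which gives (S1) for $(p,\gamma)$ near $(2,0)$. Condition (S2) holds because $\psi(t)+A|x-x_0|^3$ is an admissible test function, in the sense used in [WZJ], when $\gamma>-\frac12$.
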